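\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\underline{L}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{An elementary evaluation of quasilocal energy at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Wang, and Yau that the Wang--Yau quasilocal energy of large spheres on a Bondi--Sachs null cone converges to the Bondi--Sachs energy-momentum evaluated on the observer. The proof starts from the definition of the energy. It uses the convexity of a function of one variable, the second derivative test, the Gauss--Bonnet theorem, and integration by parts. The mean curvature gauge and the elliptic estimates for isometric embeddings are not needed. Stability under $O(1)$ perturbations of the reference embedding and Lorentz equivariance follow from the same computation.
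\end{abstract}

\section{Introduction}

This article gives a simpler proof of the main theorem of Chen--Wang--Yau \cite[Theorem 1]{cwy} on the null limit of the quasilocal energy of \cite{wy1,wy2}. The setting is a spacetime $N$ with Bondi--Sachs metric
\[
-UV\,dw^2-2U\,dw\,dr+\sigma_{ab}(dx^a+W^adw)(dx^b+W^bdw),\qquad \det\sigma=r^4\det\tilde\sigma .
\]
Here $x^a$ are coordinates on the unit sphere $S^2\subset\R^3$, which has metric $\tilde\sigma$ and position vector $\tilde X=(\tilde X_1,\tilde X_2,\tilde X_3)$. Fix a cone $w=c$, let $\Sigma_r$ be the level sets of $r$ on it, and put $W=W^a\partial_a$. By the determinant condition, $d\Sigma_r=r^2dS^2$.

All $O$ and $o$ terms are uniform on $S^2$, and tensors in them are measured with $\tilde\sigma$. As in \cite{cwy}, the Bondi--Sachs expansions in $1/r$ may be differentiated. We use only the following consequences:
\begin{equation}\label{decay}
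\begin{gathered}
U=1+O(r^{-2}),\qquad V=1-\frac{2m}{r}+o(r^{-1}),\qquad \sigma=r^2\tilde\sigma+O(r)\ \text{ in } C^4(S^2),\\
W=O(r^{-2}),\qquad \dv W=O(r^{-2}),\qquad \partial_rW=-\frac2rW+o(r^{-3}).
\end{gathered}
\end{equation}
The function $m$ is the mass aspect. The integrals $\frac1{8\pi}\int 2m\,dS^2$ and $\frac1{8\pi}\int 2m\tilde X_i\,dS^2$ are the Bondi--Sachs energy and momentum \cite{bvm,s}.

We next recall the quasilocal energy. Let $\Sigma$ be a closed spacelike surface with mean curvature vector $H$, gradient $\nabla$, and Laplacian $\Delta$. A \emph{frame} $e=(e_3,e_4)$ is an orthonormal frame of the normal bundle with $e_3$ outward spacelike and $e_4$ future timelike. Its \emph{data} are
\[
k=-\langle H,e_3\rangle,\qquad p=-\langle H,e_4\rangle,\qquad \alpha=\langle\nabla^N_{(\cdot)}e_3,e_4\rangle .
\]
In $N$ one requires $H$ to be spacelike, and outward means $k>0$. Thus $k\ge|H|=\sqrt{k^2-p^2}>0$. Given an isometric embedding $X:\Sigma\to\R^{3,1}$ and a constant future timelike unit vector $T_0$, set $\tau=-\langle X,T_0\rangle$ and $\lambda=\sqrt{1+|\nabla\tau|^2}$. For a frame along either $\Sigma\subset N$ or $X(\Sigma)\subset\R^{3,1}$, set
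\[
\mathcal H(e)=\int_\Sigma\big[\lambda k-\alpha(\nabla\tau)\big]\,d\Sigma .
\]
Let $\breve e$ be the frame along $X(\Sigma)$ with $T_0=\lambda\breve e_4-\nabla\tau$. The \emph{canonical gauge} $\bar e$ is the frame along $\Sigma\subset N$ that has the same $p$ as $\breve e$. By definition (see \cite[(1.1), (1.3)]{wy3}),
\begin{equation}\label{def}
8\pi E(\Sigma,X,T_0)=\mathcal H(\breve e)-\mathcal H(\bar e).
\end{equation}

A smooth metric of positive curvature on $S^2$ has a smooth isometric embedding into $\R^3$, unique up to isometries of $\R^3$ \cite{n,p}. We use this only to know that the embeddings $X_r$ of $\Sigma_r$ exist for large $r$. We show that they can be placed so that $X_r=r\tilde X+O(1)$, and that then, for $T_0=(\sqrt{1+|a|^2},a^1,a^2,a^3)$,
\begin{equation}\label{limit}
\lim_{r\to\infty}E(\Sigma_r,X_r,T_0)=\frac1{8\pi}\int_{S^2}2m\big(\sqrt{1+|a|^2}+\epsilon\,a^i\tilde X_i\big)\,dS^2 .
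\end{equation}

The sign $\epsilon$ records the time orientation of $N$: it is $1$ if $w$ decreases toward the future and $-1$ if $w$ increases. The case $\epsilon=1$ is \cite[Theorem 1]{cwy} as printed. Indeed, the vector $J$ that serves as the future normal in the proof of Lemma 1 there has $dw(J)<0$. The other orientation, which is the customary one for a retarded time, is used in \cite{kwy}. We treat both at once. Replacing $X_r$ by the congruent embedding $-X_r$ has the effect of replacing $a$ by $-a$, so the printed formula also holds when $\epsilon=-1$, for that placement.

The proof in \cite{cwy} combines the linearization theorem of Wang--Yau \cite[Theorem 2.1]{wy3}, a lemma of Fan--Shi--Tam \cite{fst} on the reference surface, and an expansion of the connection one-form in the mean curvature gauge. Keller--Wang--Yau \cite{kwy} carry the expansions to higher order in the same gauge. The null limit of the Brown--York energy was found earlier by Brown--Lau--York \cite{bly}. Our argument compares with previous work as follows.

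1) Wang and Yau observed that $\bar e$ minimizes $\mathcal H$, which is convex in the boost angle \cite[Proposition 2.1]{wy2}. We deduce that the energy is linear in $T_0$, up to a quadratic error, in \emph{any} pair of frames (Lemma \ref{gauge}). This replaces the linearization theorem. The closest earlier statement is the two-sided estimate of Miao--Tam--Xie \cite[Theorem 2.1]{mtx1}, which concerns the mean curvature gauge and is proved by differentiating the explicit formula for $E$ in $|a|$.

2) We may therefore use the frame supplied by the coordinates. Its data are found without Christoffel symbols, and its connection one-form is a single term, free of $V$ (Lemma \ref{bondi}). Energy and momentum then come out of one integral. The mass aspect is never differentiated, and no spherical harmonics are used.

3) The reference term is handled in \cite{fst,sww} by Nirenberg's estimates for the embedding problem and Minkowski's integral formulas. We use the second derivative test and the Gauss--Bonnet theorem instead (Lemma \ref{convex}). The computation at the maximum point is classical: it underlies Hilbert's proof of Liebmann's theorem and the curvature bounds of Weyl and Pogorelov (see \cite{n,p}). The point here is that on a nearly round sphere it already gives the required rate. Using the Gauss equation in place of Minkowski's formulas is in the spirit of \cite{mtx2}.

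We also recover the two corollaries of \cite[Theorem 1]{cwy}. The optimal embedding equation, studied in the last section of \cite{cwy}, is a separate question and is not treated here.

\section{A normal frame on $\Sigma_r$ in Bondi coordinates}

In this section we choose a frame along $\Sigma_r\subset N$ and compute its data. The fields $\partial_r$ and $\partial_w-W$ span the normal bundle. From the metric one reads off that
\[
L=U^{-1/2}\partial_r,\qquad \Lb=U^{-1/2}\big(2(\partial_w-W)-V\partial_r\big)
\]
are null and satisfy $\langle L,\Lb\rangle=-2$.

\begin{lemma}\label{bondi}
Let $\mu=U^{-1/2}\big(\frac{1-V}{r}-\dv W\big)$. The data of $e_3=\frac12(L-\Lb)$, $e_4=-\frac\epsilon2(L+\Lb)$ are
\[
k=\frac{2}{r\sqrt U}-\mu,\qquad p=-\epsilon\mu,\qquad \alpha=-\frac{\epsilon}{2U}\,\sigma(\partial_rW,\cdot).
\]
\end{lemma}

\begin{proof}
Write $\dv_\Sigma Z=\sigma^{ab}\langle\nabla^N_aZ,\partial_b\rangle$, which equals $-\langle H,Z\rangle$ when $Z$ is normal. For $Z=\partial_r$ and $Z=\partial_w$ it equals $Z\log\sqrt{\det\sigma}$, that is, $2/r$ and $0$. Hence $\dv_\Sigma L=2/(r\sqrt U)$ and $\dv_\Sigma\frac12(L+\Lb)=\mu$. This gives $k$ and $p$.

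Next, $\alpha(\partial_a)=-\frac\epsilon2\langle\nabla^N_aL,\Lb\rangle$, and the Koszul formula gives
\[
2\langle\nabla^N_aL,\Lb\rangle=\langle[\partial_a,L],\Lb\rangle-\langle[\partial_a,\Lb],L\rangle-\langle[L,\Lb],\partial_a\rangle .
\]
The first two inner products on the right both equal $\partial_a\log U$, so they cancel. The tangential part of $[L,\Lb]$ is $-2U^{-1}\partial_rW$. This gives $\alpha$.
\end{proof}

By \eqref{decay}, for any functions $\tau$ with $d\tau=O(r)$,
\begin{equation}\label{physical}
\begin{gathered}
\mu=\frac{2m}{r^2}-\dv W+o(r^{-2}),\qquad k=\frac2r-\mu+O(r^{-3}),\\
\alpha(\nabla\tau)=\frac\epsilon r\,d\tau(W)+o(r^{-2}).
\end{gathered}
\end{equation}
In particular, $k>|p|$ for large $r$. So $H$ is spacelike, $e_3$ is outward, and $|H|=2/r+O(r^{-2})$.

\section{The limit of the energy}

In this section we prove \eqref{limit}. The first lemma lets us work in frames of our own choosing.

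\begin{lemma}\label{gauge}
Let $e$ be any frame along $\Sigma\subset N$ and $e^0$ any frame along $X(\Sigma)\subset\R^{3,1}$, with data $(k,p,\alpha)$ and $(k_0,p_0,\alpha_0)$. Write $T_0=\gamma e_4^0+se_3^0-\nabla\tau$. Then
\[
8\pi E(\Sigma,X,T_0)=\int_\Sigma\big[\gamma(k_0-k)+s(p_0-p)+(\alpha-\alpha_0)(\nabla\tau)\big]\,d\Sigma+Q,
\]
where
\[
0\le Q\le\int_\Sigma\frac{\big[s(k_0-k)+\gamma(p_0-p)\big]^2}{2|H|}\,d\Sigma .
\]
\end{lemma}

\begin{proof}
Boost $e$ by a function $\theta$, to $(\cosh\theta\,e_3+\sinh\theta\,e_4,\ \sinh\theta\,e_3+\cosh\theta\,e_4)$. The data become
\[
k_\theta=k\cosh\theta+p\sinh\theta,\qquad p_\theta=k\sinh\theta+p\cosh\theta,\qquad \alpha-d\theta .
\]
After an integration by parts, $\mathcal H$ of the boosted frame is
\[
\int_\Sigma\big[F(\theta)-\alpha(\nabla\tau)\big]\,d\Sigma,\qquad F(\theta)=\lambda k_\theta-\theta\Delta\tau .
\]
At each point of $\Sigma$ we have $F'=\lambda p_\theta-\Delta\tau$ and $F''=\lambda k_\theta\ge|H|$. Define $F_0$ in the same way from $e^0$.

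The boost $\beta$ taking $e^0$ to $\breve e$ is given by $\gamma=\lambda\cosh\beta$ and $s=\lambda\sinh\beta$. Since $\dv_\Sigma T_0=0$,
\[
\Delta\tau=\gamma p_0+sk_0=-\lambda\langle H_0,\breve e_4\rangle ,
\]
where $H_0$ is the mean curvature vector of $X(\Sigma)$. The canonical gauge condition is therefore $F'=0$, and \eqref{def} reads
\[
8\pi E=\int_\Sigma\big[F_0(\beta)-\min F+(\alpha-\alpha_0)(\nabla\tau)\big]\,d\Sigma .
\]
Now $F_0(\beta)-F(\beta)=\gamma(k_0-k)+s(p_0-p)$. By Taylor's formula and $F''\ge|H|$,
\[
0\le F(\beta)-\min F\le\frac{F'(\beta)^2}{2|H|},\qquad F'(\beta)=s(k-k_0)+\gamma(p-p_0).\qedhere
\]
\end{proof}

The second lemma describes the reference surface.

\begin{lemma}\label{convex}
Let $\sigma=r^2\tilde\sigma+O(r)$ in $C^4(S^2)$, and let $X:(S^2,\sigma)\to\R^3$ be smooth isometric immersions. Denote by $\nu$ the outward unit normal, by $h=d\nu\cdot dX$ the second fundamental form, and by $k_0$ its trace. Then, as $r\to\infty$:
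\begin{enumerate}
\item[(a)] $h=\sigma/r+O(1)$. Hence $k_0=2/r+O(r^{-2})$ and $d(\nu-X/r)=O(r^{-1})$.
\item[(b)] $\int(k_0-2/r)\,d\Sigma=4\pi r-\mathrm{Area}(\sigma)/r+O(r^{-1})$.
\item[(c)] After an isometry of $\R^3$, $X=r\tilde X+O(1)$. In every such placement, $\nu=\tilde X+O(r^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By scaling, the Gauss curvature satisfies $K=r^{-2}+O(r^{-3})$ and $|\nabla^2K|_\sigma=O(r^{-5})$. Thus $K>0$ and $h$ is positive definite. Choose a point and a $\sigma$-unit vector $v_1$ at which $h(v,v)$ attains its maximum $\kappa_1$ over the unit tangent bundle. Complete $v_1$ to an orthonormal basis, in which $h=\mathrm{diag}(\kappa_1,\kappa_2)$. Transporting $v_1$ in parallel along geodesics shows that, at this point,
\[
\nabla_jh_{11}=0,\qquad \nabla_j\nabla_jh_{11}\le0\qquad(j=1,2).
\]
The Codazzi equation and the Ricci identity give $\nabla_1h_{12}=\nabla_2h_{11}=0$ and
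\[
\nabla_1\nabla_1h_{22}=\nabla_2\nabla_2h_{11}-K(\kappa_1-\kappa_2)\le-K(\kappa_1-\kappa_2).
\]
Differentiating $K=h_{11}h_{22}-h_{12}^2$ twice, we obtain
\[
\nabla_1\nabla_1K=\kappa_2\nabla_1\nabla_1h_{11}+\kappa_1\nabla_1\nabla_1h_{22}\le-K(\kappa_1^2-K).
\]
So $\kappa_1^2\le K+|\nabla^2K|_\sigma/K=r^{-2}+O(r^{-3})$. At every point, then, both principal curvatures are at most $1/r+O(r^{-2})$. Their product is $K$, so both equal $1/r+O(r^{-2})$.

(b) If $\kappa,\kappa'$ are the principal curvatures at any point, then by (a)
\[
rK-k_0+\frac1r=r\Big(\kappa-\frac1r\Big)\Big(\kappa'-\frac1r\Big)=O(r^{-3}).
\]
Integrate, and use $\int K\,d\Sigma=4\pi$.

(c) Since $K>0$, the Gauss map $\nu:S^2\to S^2$ is a covering and hence a diffeomorphism. By (a), $\nu^*\tilde\sigma=\tilde\sigma+O(r^{-1})$. So $\nu$ changes spherical distances by $O(r^{-1})$, and
\[
\nu(x)\cdot\nu(y)=x\cdot y+O(r^{-1})\qquad(x,y\in S^2).
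\]
Let $A$ be the matrix whose columns are the values of $\nu$ at the standard basis vectors. Then $A^TA=I+O(r^{-1})$ and $A^T\nu=\tilde X+O(r^{-1})$. Thus $\nu=R\tilde X+O(r^{-1})$ for the orthogonal matrix $R=A(A^TA)^{-1/2}$. By (a), $X=rR\tilde X+b+O(1)$ for a constant vector $b$, which proves the first claim. If also $X=r\tilde X+O(1)$, then comparing antipodal points gives $R=I+O(r^{-1})$.
\end{proof}

\begin{theorem}[{Chen--Wang--Yau \cite{cwy}}]\label{main}
Let $X_r$ be the isometric embeddings of the spheres $\Sigma_r$ into $\R^3\subset\R^{3,1}$, placed so that $X_r=r\tilde X+O(1)$. For every $T_0=(\sqrt{1+|a|^2},a^1,a^2,a^3)$,
\[
\lim_{r\to\infty}E(\Sigma_r,X_r,T_0)=\frac1{8\pi}\int_{S^2}2m\big(\sqrt{1+|a|^2}+\epsilon\,a^i\tilde X_i\big)\,dS^2 .
\]
The convergence is uniform for bounded $a$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{gauge} to the frame of Lemma \ref{bondi} and to $e_3^0=(0,\nu)$, $e_4^0=(1,0,0,0)$. Then
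\[
p_0=0,\qquad \alpha_0=0,\qquad \gamma=\sqrt{1+|a|^2},\qquad s=a\cdot\nu,\qquad \tau=-a\cdot X_r .
\]
Both $k_0-k$ and $p$ are $O(r^{-2})$, so $Q=O(r^{-1})$. By \eqref{physical},
\[
8\pi E=\int_{\Sigma_r}\Big[\gamma\Big(k_0-\frac2r\Big)+(\gamma+\epsilon s)\Big(\frac{2m}{r^2}-\dv W\Big)+\frac\epsilon r\,d\tau(W)\Big]d\Sigma_r+o(1).
\]
The area of $\Sigma_r$ is $4\pi r^2$, so the first term contributes $O(r^{-1})$ by Lemma \ref{convex}(b). Integrating the $\dv W$ term by parts leaves
\[
8\pi E=\int_{S^2}2m(\gamma+\epsilon s)\,dS^2+\epsilon\int_{\Sigma_r}d\Big(s+\frac\tau r\Big)(W)\,d\Sigma_r+o(1).
\]
By Lemma \ref{convex}(a), $d(s+\tau/r)=a\cdot d(\nu-X_r/r)=O(r^{-1})$, so the second integral is $O(r^{-1})$. By Lemma \ref{convex}(c), $s\to a^i\tilde X_i$ uniformly. All the error terms are uniform for bounded $a$.
\end{proof}

The same cancellation shows that a bounded time component does not affect the limit.

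\begin{cor}\label{perturb}
Let $X_r=(t,\hat X_r)$ be isometric embeddings of $\Sigma_r$ into $\R^{3,1}$ whose time component $t$ is $O(1)$ together with its angular derivatives. Place them by isometries of $\R^3$ so that $\hat X_r=r\tilde X+O(1)$. Then the conclusion of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
The map $\hat X_r$ induces the metric $\hat\sigma=\sigma+dt^2=\sigma+O(1)$. Its area form is $\ell\,d\Sigma_r$, where $\ell=\sqrt{1+|\nabla t|^2}=1+O(r^{-2})$. So Lemma \ref{convex} applies to $\hat X_r$, and in particular the placement is possible. Let $\nu$ and $h$ be the normal and the second fundamental form of $\hat X_r$. Along $X_r$ use the frame
\[
e_3^0=(0,\nu),\qquad e_4^0=\ell^{-1}\big((1,0,0,0)+\nabla t\big).
\]
Its data are
\[
k_0=\sigma^{ab}h_{ab},\qquad p_0=\ell^{-1}\Delta t=O(r^{-2}),\qquad \alpha_0=\ell^{-1}h(\nabla t,\cdot).
\]
Since $k_0=\hat\sigma^{ab}h_{ab}+O(r^{-3})$ and $\mathrm{Area}(\hat\sigma)=4\pi r^2+O(1)$, we again have $k_0=2/r+O(r^{-2})$ and $\int(k_0-2/r)\,d\Sigma_r=O(r^{-1})$. Moreover,
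\[
\gamma=\sqrt{1+|a|^2}+O(r^{-1}),\qquad s=a\cdot\nu,\qquad \tau=\sqrt{1+|a|^2}\,t-a\cdot\hat X_r .
\]
So $Q$ and $d(s+\tau/r)$ are still $O(r^{-1})$, and replacing $\gamma$ by $\sqrt{1+|a|^2}$ in Lemma \ref{gauge} costs $O(r^{-1})$. The proof of Theorem \ref{main} now goes through, with one additional term. As $h=\sigma/r+O(1)$, that term is
\[
\int_{\Sigma_r}\big[sp_0-\alpha_0(\nabla\tau)\big]d\Sigma_r=-\int_{\Sigma_r}d\Big(s+\frac\tau r\Big)(\nabla t)\,d\Sigma_r+O(r^{-1}).
\]
The vector field $\nabla t$ is $O(r^{-2})$, so this tends to zero.
\end{proof}

Finally, the limit transforms as a covector. Denote the right side of \eqref{limit} by $\mathcal P(T_0)$. It is linear in $T_0$.

\begin{cor}
Let $X_r$ be as in Corollary \ref{perturb} and let $X_r'=B_rX_r+b_r$, where $b_r\in\R^{3,1}$ and the $B_r$ are Lorentz transformations that preserve the time orientation and converge to $B$. Then $E(\Sigma_r,X_r',T_0)\to\mathcal P(B^{-1}T_0)$.
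\end{cor}

\begin{proof}
By \eqref{def}, $E(\Sigma_r,X_r',T_0)=E(\Sigma_r,X_r,B_r^{-1}T_0)$. The convergence in Corollary \ref{perturb} is locally uniform in the observer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bvm} H. Bondi, M. G. J. van der Burg, and A. W. K. Metzner, \emph{Gravitational waves in general relativity. VII}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 21--52.

\bibitem{bly} J. D. Brown, S. R. Lau, and J. W. York, \emph{Energy of isolated systems at retarded times as the null limit of quasilocal energy}, Phys. Rev. D \textbf{55} (1997), 1977--1984. arXiv:gr-qc/9609057.

\bibitem{cwy} P. Chen, M.-T. Wang, and S.-T. Yau, \emph{Evaluating quasilocal energy and solving optimal embedding equation at null infinity}, Comm. Math. Phys. \textbf{308} (2011), 845--863. arXiv:1002.0927.

\bibitem{fst} X.-Q. Fan, Y. Shi, and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72. arXiv:0711.2552.

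\bibitem{kwy} J. Keller, Y.-K. Wang, and S.-T. Yau, \emph{Evaluating quasi-local angular momentum and center-of-mass at null infinity}, arXiv:1811.02383.

\bibitem{mtx1} P. Miao, L.-F. Tam, and N. Xie, \emph{Some estimates of Wang--Yau quasilocal energy}, arXiv:0909.0880.

\bibitem{mtx2} P. Miao, L.-F. Tam, and N. Xie, \emph{Quasi-local mass integrals and the total mass}, arXiv:1510.07756.

\bibitem{n} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{p} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Translations of Mathematical Monographs 35, Amer. Math. Soc., 1973.

\bibitem{s} R. K. Sachs, \emph{Gravitational waves in general relativity. VIII}, Proc. Roy. Soc. London Ser. A \textbf{270} (1962), 103--126.

\bibitem{sww} Y. Shi, G. Wang, and J. Wu, \emph{On the behavior of quasi-local mass at the infinity along nearly round surfaces}, arXiv:0806.0678.

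\bibitem{wy1} M.-T. Wang and S.-T. Yau, \emph{Quasilocal mass in general relativity}, Phys. Rev. Lett. \textbf{102} (2009), 021101.

\bibitem{wy2} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942. arXiv:0805.1370.

\bibitem{wy3} M.-T. Wang and S.-T. Yau, \emph{Limit of quasilocal mass at spatial infinity}, Comm. Math. Phys. \textbf{296} (2010), 271--283. arXiv:0906.0200.

\end{thebibliography}

\end{document}
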